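\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\is}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Injective regular functions of quaternionic and octonionic variable: the failure of the area theorem and of the Milin and Robertson inequalities}
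\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the main coefficient inequalities behind the complex Bieberbach conjecture are false for injective slice regular functions on the unit ball of the quaternions or of the octonions. The series in Gronwall's area theorem can diverge. Milin's inequality can fail by an unbounded amount, even for the real parts of the logarithmic coefficients. Robertson's inequality fails for every odd $n\ge3$, arbitrarily close to a Koebe function. The inequality $|a_n|\le n$ itself is left open, but for odd $n$ we prove that it cannot be improved by any quadratic commutator term.
\end{abstract}

Math.\ Subj.\ Class: 30G35, 30C50, 30C55

\section{Introduction}

Let $B$ be the open unit ball of the quaternions $\HH$ or of the octonions $\OO$. The slice regular functions on $B$, introduced by Gentili and Struppa \cite{GeSt} and called \emph{regular} below, are the sums of convergent series $f(w)=\sum_n w^na_n$. Ghiloni and Perotti \cite{GhPe1} described the zeros of such a function by means of its normal series $N(f)=f\ast\overline f$. Now $f$ is injective when each $f-p$ has at most one zero. A central question of the geometric theory is what this condition on zeros says about the coefficients.

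Let $f(w)=w+w^2a_2+\cdots$ be injective on $B$. Using the product $\ast$, define coefficients $b_k,\gamma_k,\beta_k$ by the formal expansions
\begin{gather*}
f^{-\ast}=w^{-1}+\sum_{k\ge0}w^kb_k,\qquad \log_\ast(w^{-1}f)=2\sum_{k\ge1}w^k\gamma_k,\\
(w^{-1}f)^{\ast1/2}=\sum_{k\ge0}w^k\beta_k\qquad(\beta_0=1).
\end{gather*}
For univalent functions of a complex variable, one has
\begin{align}
&\textstyle\sum_{k\ge1}k|b_k|^2\le1 &&\text{(Gronwall)},\tag{A}\\
&\textstyle\sum_{k=1}^{n}(n+1-k)\big(k|\gamma_k|^2-\frac1k\big)\le0&&\text{(Milin)},\tag{M$_n$}\\
&\textstyle\sum_{k=0}^{n-1}|\beta_k|^2\le n&&\text{(Robertson)},\tag{R$_n$}\\
&|a_n|\le n&&\text{(Bieberbach)}.\tag{B$_n$}
\end{align}
The classical theory starts from the area theorem (A), see \cite{Du}. It culminates in de Branges' proof \cite{dB} of (M$_n$), which settles the other two conjectures because (M$_{n-1}$)$\Rightarrow$(R$_n$)$\Rightarrow$(B$_n$).

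Gal, Gonz\'alez-Cervantes and Sabadini \cite{GGS} carried (A) and (B$_n$) over to injective regular functions whose coefficients lie in one complex plane, and asked whether (B$_n$) can fail outside that class. Growth and distortion theorems under the same restriction are due to Ren and Wang \cite{ReWa}. Xu and Ren \cite{XuRe} proved (B$_n$) and an inequality of Fekete--Szeg\H o type for slice starlike functions (see also \cite{GoVl}). In all these results the complex inequality survives. We prove that, when injectivity is the only assumption, (A), (M$_n$) and (R$_n$) do not survive. Thus no proof of the quaternionic Bieberbach conjecture can pass through these inequalities. We neither prove nor disprove that conjecture.

The paper is organized as follows. In Section \ref{sec:inj}, we express injectivity in terms of normal series (Lemma \ref{lem:inj}) and check that the implications (M$_{n-1}$)$\Rightarrow$(R$_n$)$\Rightarrow$(B$_n$) do not depend on commutativity.

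In Section \ref{sec:tunnel}, we construct an injective function for which the series in (A) diverges and the left--hand side of (M$_n$), divided by $n$, is unbounded above (Theorem \ref{thm:tunnel}). The second property holds already for the real parts of the $\gamma_k$. These are determined by $N(f)$, so the failure is not due to a particular choice of noncommutative logarithm. The reason is geometric: a bounded region of $\HH$ has room for a thin tunnel whose longitudinal section has infinite area.

Section \ref{sec:Koebe} deals with the low indices, which are more delicate. We build injective perturbations of the Koebe function $w(1-wi)^{-\ast2}$ in the direction of a second imaginary unit, and compute the second variation of $|a_n|$ along them. For every odd $n$, the gain coming from the new direction can be made to balance the cost of injectivity, up to an arbitrarily small error (Lemma \ref{lem:balance}). It follows that (R$_n$) fails for every odd $n\ge3$ (Theorem \ref{thm:Rob}). Second variations at the Koebe function, and the special role of odd indices, are classical in the complex case (cf.\ Bombieri \cite{Bo}).

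Section \ref{sec:appl} collects some consequences. Milin's inequality fails for every even index, and for odd $n$ there is no quadratic slack in (B$_n$). We also give an explicit counterexample to the Fekete--Szeg\H o inequality.

All our examples have quaternionic coefficients and are injective on the ball of $\OO$. Restricting the variable to $\HH$ gives the quaternionic statements.

\section{Injectivity and zeros of normal series}\label{sec:inj}

We identify $\OO$ with $\R^8$ by an orthonormal basis starting with $1,i,j$, and denote by $\is$ the sphere of imaginary units. From now on $B$ is the unit ball of $\OO$, and $\D$ is the unit disc of $\C$. The symbol $[z^n]$ extracts the coefficient of $z^n$.

Let $\Delta\subset\C$ be a domain symmetric with respect to $\R$. A \emph{stem function} (cf.\ \cite{GhPe2}) is a holomorphic map $F=(F_0,\dots,F_7):\Delta\to\C^8$ with $F(\bar z)=\overline{F(z)}$. It induces the regular function
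\[
f(x+yI)=\re F(z)+I\im F(z)\qquad(z=x+iy\in\Delta,\ I\in\is)
\]
on the set $\Omega_\Delta$ of all such points $x+yI$. Here $\re F$ and $\im F$ are viewed as octonions. The stem function $\sum_nz^na_n$ induces $\sum_nw^na_n$. The normal series of $f$ corresponds to $N(F):=\sum_lF_l^2$, and $f^{-\ast}$ corresponds to
\[
F^{-\ast}:=(F_0,-F_1,\dots,-F_7)/N(F).
\]
For $p\in\OO\setminus\{0\}$, expanding both sides gives
\begin{equation}\label{eq:inv}
N(F^{-\ast})=\frac1{N(F)},\qquad N(F^{-\ast}-p)=\frac{|p|^2N(F-p^{-1})}{N(F)}.
\end{equation}

The next lemma rephrases the description of zeros given in \cite{GhPe1}.

\begin{lemma}\label{lem:inj}
Let $F$ be a stem function on $\Delta$, inducing $f$.
\begin{itemize}
\item[$(1)$] If $f$ is injective, so are the functions induced by the following: $L\circ F$, where $L$ is the complexification of a Euclidean similarity of $\OO$; $F\circ\varphi$, where $\varphi$ is a conformal map into $\Delta$ commuting with conjugation; and $F^{-\ast}$, on the set where $N(F)\ne0$.
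\item[$(2)$] If, for every $p\in\OO$, the function $N(F-p)$ has at most two zeros in $\Delta$, counted with multiplicity, then $f$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
We have $N(F-p)=|\re F-p|^2-|\im F|^2+2i\langle\re F-p,\im F\rangle$. Hence $f$ maps $x+y\is$ onto the sphere
\[
\Sigma(z)=\{p\in\OO\mid N(F(z)-p)=0\},
\]
and it does so bijectively when $\im F(z)\ne0$. Thus $f$ is injective if and only if the spheres $\Sigma(z)$ with $\im z\ge0$ are pairwise disjoint and do not reduce to points when $\im z>0$. This property is preserved by the three operations in (1). For the last one, use \eqref{eq:inv}.

(2) The function $N(F-p)$ is non--negative on the real axis. Its real zeros have even order and its other zeros come in conjugate pairs. So $p$ lies on at most one of the spheres above. If $\Sigma(z)=\{p\}$ with $z\notin\R$, then $F(z)=p$, and $N(F-p)$ has multiple zeros at both $z$ and $\bar z$. This is excluded.
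\end{proof}

We also need a simple estimate. If $|F|\le M$ on the disc of radius $r$ centered at $z=x+iy$, then the real differential of $f$ satisfies
\begin{equation}\label{eq:diff}
\|df_{x+yI}\|\le CM/r\qquad(I\in\is),
\end{equation}
with an absolute constant $C$. Indeed, the derivatives in $x$ and $y$ are controlled by $|F'(z)|$, and those tangent to $x+y\is$ by $|\im F(z)|/|y|$. The latter quotient is at most $2M/r$ when $|y|\ge r/2$. Otherwise it is bounded by the maximum of $|F'|$ on the segment $[x,z]$.

\begin{definition}
We denote by $\cS$ the set of injective regular functions $f(w)=w+\sum_{n\ge2}w^na_n$ on $B$ with all $a_n\in\HH$.
\end{definition}

\begin{lemma}\label{lem:chain}
For $f\in\cS$, the following statements hold.
\begin{itemize}
\item[$(1)$] $\log N(w^{-1}f)=4\sum_kw^k\re\gamma_k$, and this series converges on $B$.
\item[$(2)$] {\rm(M$_{n-1}$)} implies {\rm(R$_n$)}.
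\item[$(3)$] If $a_n\ne0$ and $\theta=a_n/|a_n|$, then
\[
\sum_{k=0}^{n-1}|\beta_k|^2=|a_n|+\frac12\sum_{k=0}^{n-1}\big|\beta_{n-1-k}-\bar\beta_k\theta\big|^2 .
\]
In particular, {\rm(R$_n$)} implies {\rm(B$_n$)}.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $g=2\sum_kw^k\gamma_k$. The series $g+\bar g$ is real, so $g$ and $\bar g$ commute and $N(\exp_\ast g)=\exp(g+\bar g)$. Convergence follows because $N(w^{-1}f)$ has no zeros.

(2) Since $\sum_kw^k\beta_k=\exp_\ast(\sum_kw^k\gamma_k)$, we have $|\beta_k|\le\beta_k'$, where $\sum_k\beta_k'z^k=\exp(\sum_k|\gamma_k|z^k)$. The second Lebedev--Milin inequality \cite[\S5.1]{Du} states that
\[
\sum_{k=0}^{n-1}|\beta_k'|^2\le n\exp\Big(\frac1n\sum_{k=1}^{n-1}(n-k)\big(k|\gamma_k|^2-\tfrac1k\big)\Big).
\]

(3) Expand the squares and use $a_n=\sum_k\beta_k\beta_{n-1-k}$.
\end{proof}

\begin{remark}\label{rem:log}
One could define logarithmic coefficients by $wf'\ast f^{-\ast}=1+2\sum_kw^kk\tilde\gamma_k$ instead. Then $\re\tilde\gamma_k=\re\gamma_k$ for all $k$, and $\tilde\gamma_k=\gamma_k$ for $k=1,2$.
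\end{remark}

\section{A spiral tunnel: the failure of the area theorem}\label{sec:tunnel}

We first attach an infinitely long tunnel to a function close to the identity. The letters $c,C$ denote positive constants. We put $\vartheta(\zeta)=\dist(\zeta,[0,+\infty))$, both for $\zeta\in\C$ and for $\zeta\in\OO$.

Let $\omega(t)=(1+1/t)e^{i\log t}$. The spiral $2+e^{it}+\omega(t)j$, $t\ge2$, is embedded, because $|\omega|$ is strictly decreasing. It lies in the ball $|w-2|<2$, and it accumulates only on the torus
\[
T=\{2+z_1+z_2j\mid z_1,z_2\in\R+\R i,\ |z_1|=|z_2|=1\},
\]
which it does not meet. Joining the spiral to the origin by an arc in general position, we get a smooth injective curve $\Gamma:\R\to\HH\setminus T$ such that
\[
\Gamma(t)=t\quad(t\le0),\qquad|\Gamma(t)|<4\quad(t\ge0),\qquad\Gamma(t)=2+e^{it}+\omega(t)j\quad(t\ge2).
\]
We take $\Gamma'$ nowhere zero. Then $\Gamma'$ and $\Gamma''$ are bounded and $\inf|\Gamma'|>0$. For $0<h\le1/4$, define
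\[
k_h(\zeta)=\frac{2h^3}{\pi(\zeta^2+h^2)^2},\qquad F(\zeta)=\zeta+\int_0^\infty k_h(\zeta-t)\,(\Gamma(t)-t)\,dt .
\]
This is a stem function on the complement of the half--lines $\pm ih+[0,+\infty)$. On $\R$, the kernel $k_h$ is an even probability density. Therefore the restriction of $F$ to $\R$ is the curve
\[
\gamma(x)=\int_\R k_h(x-t)\Gamma(t)\,dt,
\]
and $\gamma\to\Gamma$, $\gamma'\to\Gamma'$ uniformly as $h\to0$. Moreover, uniformly in $h$,
\begin{equation}\label{eq:asym}
\gamma(x)=2+\kappa e^{ix}+\omega(x)j+O(x^{-2})\quad(x\to+\infty),\qquad\kappa=(1+h)e^{-h}.
\end{equation}
To see this, note that $\kappa=\int_\R k_h(t)\cos t\,dt$ and that the range $|x-t|>x/2$ contributes $O(x^{-2})$. In the remaining range, expand $\omega$ at $x$, using $\omega''(t)=O(t^{-2})$ and the finiteness of the second moment of $k_h$.

\begin{proposition}\label{pro:tunnel}
Choose first $h$ and then $\eta>0$ sufficiently small, and put
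\[
\Delta_0=\{\vartheta>5\},\qquad\Delta_1=\Big\{x+iy\ \Big|\ x>-6,\ |y|<\frac\eta{7+x}\Big\},\qquad\Delta=\Delta_0\cup\Delta_1 .
\]
Then $\Delta$ is simply connected, and the function $g$ induced by $F$ is injective on $\Omega_\Delta$.
\end{proposition}

\begin{proof}
The sets $\Delta_0$ and $\Delta_1$ are simply connected and their intersection is connected. This proves the first claim. We divide the proof of the second into three steps.

\emph{Step 1: away from the half--line.} Integration by parts gives
\begin{equation}\label{eq:Fprime}
F'(\zeta)=1+\int_0^\infty k_h(\zeta-t)(\Gamma'(t)-1)\,dt .
\end{equation}
Hence $|F'-1|\le Ch^3\vartheta^{-3}$ where $\vartheta\ge1/2$. Consider the ray that leaves $\zeta$ in the direction opposite to its nearest point in $[0,+\infty)$. Along this ray $\vartheta$ increases at unit speed and $F-\mathrm{id}$ tends to zero. Integrating, we get
\begin{equation}\label{eq:near}
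|F(\zeta)-\zeta|\le Ch^3\qquad(\vartheta(\zeta)\ge1/2).
\end{equation}
By \eqref{eq:diff}, for small $h$ both $g-\mathrm{id}$ and its differential have norm less than $1/10$ on $\{\vartheta>3/4\}$. Two points of $\{\vartheta>1\}$ with the same image are then joined by a segment in $\{\vartheta>3/4\}$, so they coincide. Thus $g$ is injective on $\{\vartheta>1\}$.

\emph{Step 2: the real curve.} We claim that, for small $h$,
\begin{equation}\label{eq:sep}
|\gamma(x)-\gamma(x')|\ge c\min\Big\{x'-x,\frac1{7+x}\Big\}\qquad(-6\le x<x').
\end{equation}
There is $\delta\in(0,1)$, independent of small $h$, such that this holds for $x'-x\le\delta$, because $\gamma'$ is uniformly close to $\Gamma'$. Let $x'-x\ge\delta$. We distinguish three cases.
\begin{itemize}
\item If $x'-x\le\pi$, then $|e^{ix}-e^{ix'}|\ge c$.
\item If $x+\pi\le x'\le2x$, the arguments of $\omega(x)$ and $\omega(x')$ differ by a number between $c/x$ and $\log2$. So $|\omega(x)-\omega(x')|\ge c/x$.
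\item If $x'\ge2x$, then $|\omega(x)|-|\omega(x')|\ge1/(2x)$.
\end{itemize}
By \eqref{eq:asym}, this proves \eqref{eq:sep} for $x\ge x_*$, with $x_*$ independent of $h$. For $x\in[-6,x_*]$ and $x'\ge x+\delta$, the quantity $|\Gamma(x)-\Gamma(x')|$ has a positive lower bound, since $\Gamma$ is injective and misses $T$. Uniform convergence gives the claim.

\emph{Step 3: the tunnel.} Fix $h$ so small that the previous steps apply, $\inf|\gamma'|>0$, and $|\gamma(x)|<4.2$ for $x\ge-1$. By \eqref{eq:Fprime}, $F'$ and $F''$ are bounded on the strip $|\im\zeta|\le h/4$. In particular $|g(x+yI)-\gamma(x)|\le C|y|$ for $|y|\le h/4$. Applying \eqref{eq:diff} to $F(\zeta)-\gamma(x)-(\zeta-x)\gamma'(x)$, we find $r>0$ such that $g$ is injective on every ball of radius $r$ with real center $x$.

Suppose that $w=x+yI$ and $w'=x'+y'I'$ belong to $\Omega_{\Delta_1}$, with $x\le x'$ and $g(w)=g(w')$. Then $|\gamma(x)-\gamma(x')|\le2C\eta/(7+x)$. If $\eta$ is small, \eqref{eq:sep} forces $x'-x\le2C\eta/c$. So $w$ and $w'$ lie in one of the balls above, and $w=w'$.

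It remains to compare a point $w\in\Omega_\Delta$ having $\vartheta(w)\le1$ with a point $w'\in\Omega_{\Delta_0}$. For small $\eta$ we have $|g(w)|<4.5$, while $|g(w')|>4.5$ by Step 1. This completes the proof.
\end{proof}

\begin{theorem}\label{thm:tunnel}
There exists $f\in\cS$ with the following properties.
\begin{itemize}
\item[$(1)$] $\sum_kk|b_k|^2=+\infty$. Equivalently, the function $w+\sum_{k\ge0}w^{-k}b_k$, which is injective on $|w|>1$, has a divergent Gronwall series.
\item[$(2)$] $\inf_{0<r<1}(1-r)^2|f(r)|/r>0$, but $\sum_kk\big(\re\gamma_k-\frac1k\big)^2=+\infty$.
\item[$(3)$] $\displaystyle\sup_n\ \frac1n\sum_{k=1}^n(n+1-k)\Big(k(\re\gamma_k)^2-\frac1k\Big)=+\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $F$ and $\Delta$ as in Proposition \ref{pro:tunnel}. Let $\varphi:\D\to\Delta$ be the conformal map with $\varphi(0)=-36$ and $\varphi'(0)<0$. It commutes with conjugation and maps $(-1,1)$ decreasingly onto $\R$. Put $p=\gamma(-36)$ and $a=\varphi'(0)\gamma'(-36)$. Let $f$ be induced by
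\[
\widetilde F=(F\circ\varphi-p)\,a^{-1}.
\]
Right multiplication by $a^{-1}$ is a similarity preserving $\HH$. So $f\in\cS$ by Lemma \ref{lem:inj}(1). The same lemma shows that $f^{-\ast}(w^{-1})$ is injective on $|w|>1$.

The function $\psi(z)=-36/(1-z)^2$ maps $\D$ onto the exterior of the parabola with focus $0$ and vertex $-9$. The closed interior of this parabola contains the disc $|\zeta|\le9$ and its translates to the right, so $\psi(\D)\subset\Delta_0$. The Schwarz lemma, applied to $\varphi^{-1}\circ\psi$, gives $\varphi(r)\le\psi(r)$ for $0<r<1$. Together with \eqref{eq:near}, this proves the first assertion of (2).

Let $\nu=N(F-p)$. On the half--strip $\{x\ge0,\ |y|\le h/4\}$, the functions $F$, $\nu$, $\nu'$ and $\nu''$ are bounded. Since $\nu(x)>900$ for $x\ge0$, we may assume that $|\nu|\ge1$ on $\Delta_1\cap\{x\ge0\}$. By \eqref{eq:asym},
\[
\nu(2\pi l)-\nu(2\pi l+\pi)\longrightarrow4\kappa(2-\re p)>0\qquad(l\to\infty).
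\]
So, for all large integers $l$, there is $x_l\in[2\pi l,2\pi l+\pi]$ such that $|\nu'|\ge c$ on a disc of fixed radius centered at $x_l$. Let $Z$ be the part of the union of these discs in which $|y|<\eta/(2(7+x))$. The $l$-th piece of $Z$ has area at least $c/l$. Therefore
\begin{equation}\label{eq:energy}
\iint_Z|\nu'/\nu|^2\,dx\,dy=+\infty .
\end{equation}
The points of $Z$ are at bounded hyperbolic distance in $\Delta$ from the positive real axis. Hence the closure of $Z'=\varphi^{-1}(Z)$ contains neither $0$ nor $1$. By conformal invariance, \eqref{eq:energy} says that $N(\widetilde F)'/N(\widetilde F)$ is not square integrable on $Z'$.

On $Z'$, the stem function $G=\widetilde F^{-\ast}$ and the function $N(\widetilde F)=1/N(G)$ are bounded. Thus $|N(\widetilde F)'/N(\widetilde F)|=|N(G)'/N(G)|\le C|G'|$ there. It follows that $G-z^{-1}$ has infinite Dirichlet integral on $\D$. This is (1).

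By Lemma \ref{lem:chain}(1),
\[
H(z):=\sum_{k\ge1}\Big(\re\gamma_k-\frac1k\Big)z^k=\frac14\log\frac{N(\widetilde F)(z)}{z^2}+\log(1-z).
\]
So $H'$ is not square integrable on $Z'$, which completes the proof of (2). Moreover $H(r)=\frac12\log((1-r)^2|f(r)|/r)$ is bounded below on $(0,1)$. Hence, as $r\to1$,
\[
\sum_{k\ge1}\Big(k(\re\gamma_k)^2-\frac1k\Big)r^k=\sum_{k\ge1}k\Big(\re\gamma_k-\frac1k\Big)^2r^k+2H(r)\longrightarrow+\infty .
\]
The left--hand side equals $(1-r)^2\sum_nm_nr^n$, where $m_n$ is the sum appearing in (3). It would be bounded above if $m_n\le Cn$ for all $n$. This proves (3).
\end{proof}

\begin{remark}
Statement (3) shows that Milin's lemma, which bounds $\sum_{k\le n}(k|\gamma_k|^2-1/k)$ from above by an absolute constant, is false in $\cS$ with any constant. Statement (2) does the same for Bazilevich's inequality (cf.\ \cite[Ch.~5]{Du} for both). By Remark \ref{rem:log}, these conclusions also hold for the $\tilde\gamma_k$.
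\end{remark}

\section{Perturbations of the Koebe function}\label{sec:Koebe}

Let $J(\xi)=\xi+\xi^{-1}$ and $K=1/(J-2)=\sum_nn\xi^n$. Let $E$ be an odd function with real Taylor coefficients, holomorphic near $\overline\D$. Write $E(e^{is})=P(s)+iS(s)$, put $S_0=S(\pi/2)$, and define
\begin{equation}\label{eq:Q}
A=\frac{PS}{2\cos s},\qquad Q=-\frac{SP'}{2\sin s}-A=-\frac{S\cos s}{2\sin s}\Big(\frac P{\cos s}\Big)'.
\end{equation}
The functions $A$ and $Q$ are real analytic, odd, $2\pi$-periodic, and invariant under $s\mapsto\pi-s$.

\begin{definition}
We call $E$ a \emph{profile} if $Q\ge0$ on $[0,\pi]$.
\end{definition}

Fix a profile $E$ and a number $\eta>0$, and set
\begin{equation}\label{eq:R}
\mu(s)=\frac{\sin^4(s/2)}{\sin^4(s/2)+\cos^4(s/2)},\qquad R=4\mu^2Q+\eta\sin s .
\end{equation}
Note that $\mu(\pi-s)=1-\mu(s)$. Let $v$ be the function with real Taylor coefficients, holomorphic near $\overline\D$, such that
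\[
v(0)=0,\qquad\im v(e^{is})=-A(s)-R(s).
\]
Denote by $v_o$ and $v_e$ its odd and even parts. With $\xi=iz$, we define
\[
G_\eps(z)=\big(iJ(\xi)+i\eps^2v_o(\xi),\ \eps^2v_e(\xi),\ i\eps E(\xi),\ 0,\dots,0\big).
\]
The components have real coefficients as functions of $z$. So $G_\eps$ is a stem function, equal to $z^{-1}-z$ when $\eps=0$. For $c=(c_0,\dots,c_7)\in\OO$, let
\begin{align*}
\Phi(\xi;\eps,c)&:=-N(G_\eps-c)\\
&\phantom{:}=(J+\eps^2v_o+ic_0)^2-(c_1-\eps^2v_e)^2-(c_2-i\eps E)^2-\sum_{l\ge3}c_l^2 .
\end{align*}
The function $\xi^2\Phi$ is holomorphic near $\overline\D$ and equals $1$ at the origin. Its zeros are invariant under $\xi\mapsto-\bar\xi$. Finally, put
\[
V=v+\frac{E^2}{J+2},\qquad\lambda_\eps=2+\eps^2V(1)-\eps^3,\qquad c_\eps=(0,\lambda_\eps,0,\dots,0).
\]

\begin{proposition}\label{pro:inj}
For all small $\eps>0$, the stem function $(G_\eps-c_\eps)^{-\ast}$ is holomorphic near $\overline\D$ and induces a function $f_\eps\in\cS$. As $\eps\to0$, $f_\eps$ tends to $w(1-wi)^{-\ast2}$, locally uniformly on $B$.
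\end{proposition}

\begin{proof}
We shall prove that $\xi^2\Phi$ has at most two zeros in $\D$ for every $c$, and none in $\overline\D$ for $c=c_\eps$. By \eqref{eq:inv} and Lemma \ref{lem:inj}(2), this gives the regularity and the injectivity of $f_\eps$. The normalization and the limit follow directly from the formula for $G_\eps$.

\emph{Step 1: reduction to four zeros.} Let $\tau=(c_1^2+\dots+c_7^2)^{1/2}$ and $X=\{c\mid c_0=0,\ \tau\le2\}$. For $\eps=0$, the zeros of $\Phi$ are the solutions of $J=\pm\tau-ic_0$, and they form two pairs of reciprocal numbers. If $c\in X$, all four lie on the unit circle. If $c\notin X$, exactly two lie in $\D$, and $|\Phi|\ge\dist(c,X)^2$ on the circle.

Choose $\varrho>1$ such that $E$ and $v$ are holomorphic near $|\xi|\le\varrho$. Let $U$ be a small compact convex neighborhood of $X$. On the circles $|\xi|=1$ and $|\xi|=\varrho^{\pm1}$ we have $|\Phi(\xi;\eps,c)-\Phi(\xi;0,c)|\le C\eps(1+|c|)$. By Rouch\'e's theorem, the following holds for small $\eps$. If $c\notin U$, then $\xi^2\Phi$ has exactly two zeros in $\D$. If $c\in U$, it has exactly four zeros $\xi_1,\dots,\xi_4$ in $|\xi|<\varrho$, all in the annulus $1/\varrho<|\xi|<\varrho$.

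The number of zeros in $\D$ is even, as in the proof of Lemma \ref{lem:inj}(2). It is therefore enough to show that, for $c$ near $X$ and small $\eps>0$,
\begin{equation}\label{eq:goal}
\xi_1,\dots,\xi_4\text{ do not all lie in }\overline\D .
\end{equation}

\emph{Step 2: a test function.} The symmetric functions
\[
\Lambda=\sum_k\log|\xi_k|,\qquad\Psi=\sum_k\im J(\xi_k)
\]
are smooth in $(\eps,c)$, since the power sums of the $\xi_k$ are contour integrals. For $\eps=0$, we have $\Lambda=0$ and $\Psi=-4c_0$. If $c_0=0$, then $\Phi(-\xi;-\eps,c)=\Phi(\xi;\eps,c)$, so $\Lambda$ is even in $\eps$. Hence $\partial_\eps\Lambda(0,c)=c_0\chi(c)$ with $\chi$ smooth. Define
\[
\Theta=\Lambda+\tfrac14\eps\chi(c)\Psi .
\]
Both $\Theta$ and $\partial_\eps\Theta$ vanish for $\eps=0$. Thus $\Theta=\eps^2\Theta_2(\eps,c)$, with $\Theta_2$ continuous.

On the annulus, $|\im J(\xi)|\le C\,|\log|\xi||$. So, for small $\eps$, we have $\Theta\le0$ whenever all the $\xi_k$ lie in $\overline\D$. By compactness, \eqref{eq:goal} will follow, after shrinking $U$, from
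\begin{equation}\label{eq:pos}
\Theta_2(0,c)\ge2\eta\qquad(c\in X).
\end{equation}

\emph{Step 3: proof of \eqref{eq:pos}.} By continuity, we may assume that $\tau=2\cos s$ with $0<s<\pi/2$. Put $I_l=c_l/\tau$ for $l=1,2$. We compute $\Theta_2(0,c)$ as a limit along the path on which $c_1,\dots,c_7$ are fixed and $c_0=-\eps I_2P(s)$.

For $\eps=0$ the zeros are the simple points $\pm e^{\pm is}$. By symmetry, it suffices to follow the two near $e^{\pm is}$. Write $\xi=e^{it}$ and take a square root in the equation $\Phi=0$. We obtain
\[
2\cos t+i\eps I_2\big(E-P(s)\big)+\eps^2\Big(v_o+I_1v_e+\frac{(1-I_2^2)E^2}{2\tau}\Big)=\tau+O(\eps^3),
\]
where $E$, $v_o$ and $v_e$ are evaluated at $e^{it}$. Substitute $t=s+\eps t_1+\eps^2t_2+O(\eps^3)$. The terms of order $\eps$ give the real number $t_1=-I_2S/(2\sin s)$. The imaginary parts of the terms of order $\eps^2$ give
\begin{align*}
2\sin s\,\im t_2&=I_2P't_1+(1-I_2^2)A+\im v_o+I_1\im v_e\\
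&=QI_2^2-\tfrac12(1+I_1)R(s)-\tfrac12(1-I_1)R(\pi-s).
\end{align*}
Here we used \eqref{eq:Q} and the fact that $\im v_o(e^{is})$ and $\im v_e(e^{is})$ are the half--sum and the half--difference of $\im v(e^{is})$ and $\im v(e^{i(\pi-s)})$.

Since $P$ is even, the same computation applies with $-s$ in place of $s$. All the terms in the last formula are odd, so it gives the same value of $\im t_2$. Thus $\log|\xi_k|=-\eps^2\im t_2+O(\eps^3)$ for all $k$, and $\Psi=O(\eps^2)$. Using \eqref{eq:R}, we find
\begin{align*}
\Theta_2(0,c)=-4\im t_2&=2\eta+\frac{2Q}{\sin s}\Big(2\mu^2(1+I_1)+2(1-\mu)^2(1-I_1)-I_2^2\Big)\\
&=2\eta+\frac{2Q}{\sin s}\Big((I_1+2\mu-1)^2+1-I_1^2-I_2^2\Big)\ge2\eta .
\end{align*}

\emph{Step 4: the point $c_\eps$.} For $c=c_\eps$, we have $\Phi=HD$, where
\begin{equation}\label{eq:HD}
D=J+\lambda_\eps-\eps^2v(-\xi),\qquad H=J-\lambda_\eps+\eps^2v+\eps^2E^2/D .
\end{equation}
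For small $\eps$, two zeros of $\Phi$ are close to $1$ and two are close to $-1$. For real $\xi$ near $1$, we have $D>0$ and
\[
H=\frac{(\xi-1)^2}\xi+\eps^2\big(V(\xi)-V(1)\big)+\eps^3+O(\eps^4)\ge\eps^3-C\eps^4>0 .
\]
Since $\Phi$ has real coefficients, the two zeros near $1$ are non--real and conjugate. The other two are their images under $\xi\mapsto-\bar\xi$. So the four zeros have the same modulus, and by \eqref{eq:goal} this modulus exceeds $1$.
\end{proof}

We now compute the coefficients of $f_\eps$. Put
\[
L_n=[\xi^n]\,K^2\big(V(1)-V\big),\qquad B_n=[\xi^n]\,\frac E{J^2-4}.
\]

\begin{lemma}\label{lem:coef}
Let $n\ge3$ be odd. The coefficients of $f_\eps$ satisfy
\begin{align}
a_2&=2i+O(\eps^2),\qquad a_n=i^{n-1}\big(n+\eps^2L_n-\eps B_nj\big)+O(\eps^3),\label{eq:an}\\
\sum_{k=0}^{n-1}|\beta_k|^2&\ge n+\eps^2\Big(\frac{2nL_n+B_n^2}{2n}+\frac{B_n^2}{2n^2}\Big)+O(\eps^3).\label{eq:rob}
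\end{align}
Moreover,
\begin{equation}\label{eq:Ln}
2nL_n=-n\,[\xi^n]\frac{E^2+S_0^2}{J(J^2-4)}-\Pi_n-\eta n^2(n-1),
\end{equation}
where
\[
\Pi_n=\frac{2n}\pi\int_0^{\pi/2}Q(s)\,\frac{n\sin s-\sin ns}{1+\cos^2s}\,ds .
\]
\end{lemma}

\begin{proof}
Let $F_0,F_1,F_2$ be the non--zero components of $(G_\eps-c_\eps)^{-\ast}$. By \eqref{eq:HD}, near $\xi=0$,
\begin{align*}
F_0+iF_1&=-\frac iH=-i\big(K+\eps^2K^2(V(1)-V)\big)+O(\eps^3),\\
F_2&=\frac{i\eps E}\Phi=\frac{i\eps E}{J^2-4}+O(\eps^3).
\end{align*}
Since $\xi=iz$ and $E/(J^2-4)$ is odd, this gives \eqref{eq:an}.

It also shows that $w^{-1}f_\eps=u\ast u+\eps y(w)j+O(\eps^2)$, where $u=\sum_kw^ki^k$ and $y$ is a real even series. We have $u\ast j+j\ast u=2(1+w^2)^{-1}j$. Hence
\[
(w^{-1}f_\eps)^{\ast1/2}=u+\tfrac12\eps(1+w^2)y(w)j+O(\eps^2),
\]
and $\beta_k=i^k+O(\eps^2)$ for odd $k$. With $\theta=a_n/|a_n|$, it follows that
\[
|\beta_{n-2}-\bar\beta_1\theta|=\eps|B_n|/n+O(\eps^2).
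\]
By \eqref{eq:an}, $|a_n|=n+\eps^2(2nL_n+B_n^2)/(2n)+O(\eps^3)$. Keeping only the term $k=1$ in Lemma \ref{lem:chain}(3), we obtain \eqref{eq:rob}.

It remains to prove \eqref{eq:Ln}. Since $E(\pm i)^2=-S_0^2$, the function $-(E^2+S_0^2)/(2J)$ is holomorphic near $\overline\D$. It vanishes at $0$, and its imaginary part on the circle is $-A$. Therefore $V=V_0+v_1-\eta\xi$, where
\[
V_0=\frac{E^2}{J+2}-\frac{E^2+S_0^2}{2J},\qquad v_1(0)=0,\qquad\im v_1(e^{is})=-4\mu^2Q .
\]
We treat the three summands separately. First, $V_0(1)=-S_0^2/4$, and
\[
K^2\big(V_0(1)-V_0\big)=-\frac{E^2}{2J(J^2-4)}-\frac{S_0^2(J+2)}{4J(J^2-4)} .
\]
The odd part of this function is $-(E^2+S_0^2)/(2J(J^2-4))$. This gives the first term of \eqref{eq:Ln}.

Next, let $T_m=[\xi^m]K^2$. Thus $T_m=(m^3-m)/6$ for $m\ge0$ and $T_m=0$ for $m<0$. We have $[\xi^n]K^2(1-\xi^k)=T_n-T_{n-k}$. For $k=1$ this equals $n(n-1)/2$, which gives the last term of \eqref{eq:Ln}.

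Finally, the $k$-th coefficient of $v_1$ is $-\frac2\pi\int_0^\pi4\mu^2Q\sin ks\,ds$. Summing over $k$, we see that $v_1$ contributes $-\frac2\pi\int_0^\pi4\mu^2QW\,ds$ to $L_n$, where
\[
W(s)=\frac{T_n}2\cot\frac s2-\sum_{k=1}^{n-2}T_{n-k}\sin ks=\frac{n\sin s-\sin ns}{16\sin^4(s/2)} .
\]
To check the last equality, multiply by $16\sin^4(s/2)=(2-2\cos s)^2$. This takes the fourth central differences of the sequence $T_n-T_{n-k}$, $k\ge0$, extended as an odd sequence. These differences are $n$ at $k=1$, $-1$ at $k=n$, and $0$ at all other $k\ge1$. As $n$ is odd,
\[
\mu^2W(s)+(1-\mu)^2W(\pi-s)=\frac{n\sin s-\sin ns}{8(1+\cos^2s)} .
\]
Folding the integral at $\pi/2$ gives the term $-\Pi_n$.
\end{proof}

The quantity $2nL_n+B_n^2$ is the coefficient of $\eps^2$ in $|a_n|^2$. In the next lemma we push it up to zero, by letting the profile develop poles at $\xi=\pm1$ through many widely separated scales. Spreading a singularity over many scales is the familiar logarithmic cut--off of planar potential theory.

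\begin{lemma}\label{lem:balance}
Given $n_0\ge3$ and $\delta>0$, there exist a profile $E$ and $\eta>0$ such that, for all odd $n$ with $3\le n\le n_0$,
\[
2nL_n+B_n^2>-\delta,\qquad\Big|B_n-\frac{n(n-1)}8\Big|<\delta .
\]
\end{lemma}

\begin{proof}
For $0<\rho<1$, let
\[
E_\rho=\frac\xi4+\frac J2\cdot\frac{\rho\xi^2}{1-\rho\xi^2}.
\]
On the circle, $E_\rho=P_\rho+iS_\rho$, where $P_\rho/\cos s=p_\rho-1/4$ and
\[
p_\rho=\frac12\,\frac{1-\rho^2}{1-2\rho\cos2s+\rho^2},\qquad S_\rho=\frac{\sin s}4+\frac{2\rho\sin s\cos^2s}{(1-\rho)^2+4\rho\sin^2s}.
\]
The function $p_\rho$ is decreasing on $[0,\pi/2]$, and $S_\rho(\pi/2)=1/4$. Moreover, we can write
\[
S_\rho=\theta_\rho\,\frac{1+\cos^2s}{4\sin s},
\]
where $\theta_\rho$ is continuous on $[0,\pi/2]$, $0\le\theta_\rho\le1$ and $\theta_\rho(0)=0$. By \eqref{eq:Q}, every average
\[
E=\frac1M\sum_{l=1}^ME_{\rho_l}
\]
is a profile with $S_0=1/4$.

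As all the $\rho_l$ tend to $1$, the Taylor coefficients of $E$ tend to those of
\[
E_*=\frac{\xi(3+\xi^2)}{4(1-\xi^2)},
\]
uniformly in $M$. Write $n=2m+1$ and $y=\xi^2$. We have
\begin{align*}
[\xi^n]\frac{E_*}{J^2-4}&=[y^{m-1}]\frac{3+y}{4(1-y)^3}=\frac{mn}4,\\
[\xi^n]\frac{E_*^2+1/16}{J(J^2-4)}&=[y^{m-1}]\frac{1+6y+y^2}{16(1-y)^4}=\frac{mn(2m-1)}{48}.
\end{align*}
Hence $B_n\to n(n-1)/8$ and, by \eqref{eq:Ln},
\begin{equation}\label{eq:gain}
2nL_n+B_n^2+\Pi_n+\eta n^2(n-1)\longrightarrow\frac{m^2n^2}{16}-\frac{mn^2(2m-1)}{48}=\frac{C_n}2,
\end{equation}
where $C_n=n^2(n^2-1)/96$.

We now estimate $\Pi_n$. The function
\[
w_n(s)=\frac{\cos s\,(n\sin s-\sin ns)}{\sin^2s}
\]
is smooth and non--negative on $[0,\pi/2]$. It vanishes at both endpoints, and $w_n'(0)=(n^3-n)/6$. Consider the positive measures $d\sigma_\rho=-\frac n{4\pi}\,p_\rho'\,w_n\,ds$ on this interval. By \eqref{eq:Q},
\[
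\Pi_n=\frac1{M^2}\sum_{l,l'=1}^M\int\theta_{\rho_l}\,d\sigma_{\rho_{l'}} .
\]
As $\rho\to1$, $p_\rho\,ds$ tends weakly to the mass $\pi/4$ at the origin. Integrating by parts, we see that the total mass of $\sigma_\rho$ tends to
\[
\frac n{4\pi}\cdot\frac\pi4\cdot\frac{n^3-n}6=C_n .
\]
Since $p_\rho'\to0$ uniformly away from the origin, $\sigma_\rho$ tends weakly to the mass $C_n$ at the origin.

Fix $M$ and $\delta'>0$. Choose $\rho_1<\dots<\rho_M$ one after the other, each sufficiently close to $1$. We can arrange that every $\sigma_{\rho_l}$ has mass less than $C_n+\delta'$. Because $\theta_{\rho_l}(0)=0$, we can also arrange that $\int\theta_{\rho_l}\,d\sigma_{\rho_{l'}}<\delta'$ whenever $l<l'$. These choices can be made simultaneously for all odd $n\le n_0$. Then
\[
\Pi_n\le\frac{M+1}{2M}\,C_n+\delta' .
\]
Comparing with \eqref{eq:gain}, it suffices to take $M$ large, $\delta'$ and $\eta$ small, and $\rho_1$ close to $1$.
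\end{proof}

\begin{theorem}\label{thm:Rob}
For every $n_0\ge3$ there exists $f\in\cS$, regular on a neighborhood of $\overline B$, such that
\[
\sum_{k=0}^{n-1}|\beta_k|^2>n\qquad\text{for every odd $n$ with }3\le n\le n_0 .
\]
The function $f$ can be chosen arbitrarily close to $w(1-wi)^{-\ast2}$, in the sense of locally uniform convergence on $B$.
\end{theorem}

\begin{proof}
Choose $E$ and $\eta$ by Lemma \ref{lem:balance}. The coefficient of $\eps^2$ in \eqref{eq:rob} is then at least $(n-1)^2/128-O(\delta)$, which is positive for small $\delta$. Take $f=f_\eps$ with $\eps$ small, and apply Proposition \ref{pro:inj}.
\end{proof}

\begin{remark}
The $\beta_k$ are the coefficients of the odd square root of $f(w^2)$, through which (R$_n$) implies (B$_n$). We do not claim that this square root is injective.
\end{remark}

\section{Applications}\label{sec:appl}

Theorem \ref{thm:tunnel} gives no information on the first index at which Milin's inequality fails. Theorem \ref{thm:Rob} and Lemma \ref{lem:chain}(2) do.

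\begin{corollary}
For every even $n\ge2$, inequality {\rm(M$_n$)} fails for functions of $\cS$ arbitrarily close to a Koebe function. In particular, there is $f\in\cS$ with
\[
|a_2|^2+\big|a_3-\tfrac12a_2^2\big|^2>5 .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:Rob} with the odd index $n+1$. For $n=2$, use $2\gamma_1=a_2$ and $2\gamma_2=a_3-a_2^2/2$.
\end{proof}

One might hope that noncommuting coefficients force a definite loss in (B$_n$), which would help to reduce the conjecture to the complex case. At second order this is not so.

\begin{corollary}
Let $n\ge3$ be odd. There is no constant $c>0$ such that
\[
|a_n|\le n-c\,|a_2a_n-a_na_2|^2
\]
for all $f\in\cS$, not even for all $f\in\cS$ in a neighborhood of $w(1-wi)^{-\ast2}$.
\end{corollary}

\begin{proof}
Choose $E$ and $\eta$ by Lemma \ref{lem:balance}. By \eqref{eq:an},
\[
|a_n|\ge n-\frac{\delta\eps^2}{2n}+O(\eps^3),\qquad|a_2a_n-a_na_2|^2=16B_n^2\eps^2+O(\eps^3).
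\]
As $\delta\to0$, $B_n$ tends to $n(n-1)/8\ne0$. So the proposed inequality fails for small $\delta$ and then small $\eps$.
\end{proof}

We end with an elementary example. In \cite{GhPe1} it is observed that the polynomial $(w-i)\ast(w-j)$ has a single zero, of multiplicity two, like $(w-i)\ast(w-i)$. Using such polynomials as denominators produces noncommutative Koebe functions.

\begin{example}
Let $u,v\in\HH$ be imaginary units, and let
\[
f=w\big((1-wu)\ast(1-wv)\big)^{-\ast}.
\]
The stem function of $f^{-\ast}$ is $G=z^{-1}-(u+v)+z\,uv$, and $z^2N(G)=(1+z^2)^2$ has no zeros in $\D$. For every $p\in\OO$, the polynomial $z^2N(G-p)$ is a quartic whose roots have product $1$. The number of its roots in $\D$ is even, hence at most two. By \eqref{eq:inv} and Lemma \ref{lem:inj}(2), $f\in\cS$.

We have $a_2=u+v$ and $a_3=(u+v)^2-uv$. Put $\sigma=|u+v|^2/4$, which can be any number in $[0,1]$. For real $\lambda$,
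\[
|a_3-\lambda a_2^2|^2=1+8(1-\lambda)\sigma-16\lambda(1-\lambda)\sigma^2 .
\]
Let $1/2\le\lambda<1$, $\sigma=1/(4\lambda)$ and $x=\lambda/(1-\lambda)\ge1$. Then
\[
|a_3-\lambda a_2^2|=\sqrt{1+1/x}\ge1+\frac{\sqrt2-1}x>1+2e^{-2x}.
\]
The right--hand side is the sharp Fekete--Szeg\H o bound for complex univalent functions (cf.\ \cite[\S3.8]{Du}). So this inequality also fails in $\cS$, for every $\lambda\in[1/2,1)$.
\end{example}

\end{document}
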